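\documentclass[a4paper,twoside,11pt,leqno]{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[colorlinks]{hyperref}

\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cadlag}{c\`adl\`ag}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Marginal Distributions And Drift Of One Dimensional Strong Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\blfootnote{\emph{Key Words}: diffusion, strong Markov, quasimartingale, marginal distributions, backward equation, superposition principle.}
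\blfootnote{\emph{AMS Classification}: 60J60, 60J25, 60G44, 60H10.}

\begin{abstract}
By a theorem of Lowther, the law of a real valued continuous strong Markov martingale can be recovered from its marginal distributions. We consider the corresponding question for quasimartingales, with the drift measure prescribed as well.

The law is shown to be determined whenever the drift is the sum of a finite energy term and a one-sided Lipschitz term, with no regularity or nondegeneracy required of the diffusion coefficient. For general drifts the statement is false. A single example shows that the exponent $2$ in the energy cannot be lowered, and that Lipschitz cannot be weakened to H\"older.

For the same class of drifts we prove that every probability solution of the forward equation with integrable coefficients is realized by exactly one strong Markov diffusion. The case of one-sided Lipschitz drift is also extended to almost-continuous processes.
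\end{abstract}

\section{Introduction}

Consider the one dimensional stochastic differential equation
\begin{equation}\label{eq:sde}
dX_t=\sigma(t,X_t)\,dW_t+\gamma(t,X_t)\,dt,
\end{equation}
with coefficients which are only measurable. It can have many weak solutions, even with the same marginal distributions. For martingales, Lowther \cite[Theorem 1.2]{L} found that the strong Markov property removes this ambiguity: two continuous strong Markov martingales with equal marginals have equal laws. He later extended this to almost-continuous martingales \cite{LFit}. The simple Markov property is not enough \cite{BLPS}, and a survey is given in \cite{BPS}. The backward equation behind these results was set up in \cite[Section 3]{L} for quasimartingales, in terms of their marginals, drift measure and jumps, but uniqueness in that setting was left open. This is the question studied here.

All filtrations satisfy the usual conditions, and different processes may be defined on different spaces. The strong Markov property is that of \cite{L}.

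\begin{definition}\label{def:sm}
We call $X$ \emph{strong Markov} if, given $t>0$ and a bounded measurable $g$, one measurable function $f$ satisfies $\E{g(X_{\tau+t})\mid\F_\tau}=f(\tau,X_\tau)$ for all finite stopping times $\tau$.
\end{definition}

Let $X=X_0+M+A$ be a continuous semimartingale, with local martingale part $M$ and drift $A$, and write $\mu_t$ for the law of $X_t$. Define measures on $\R_+\times\R$ by $\mu=\mu_t(dx)\,dt$ and
\begin{equation*}
\nu(\theta)=\E{\int\theta(t,X_t)\,d[X]_t},\qquad
\beta(\theta)=\E{\int\theta(t,X_t)\,dA_t}.
\end{equation*}
These are the \emph{quadratic variation measure} and the \emph{drift measure}. For a solution of (\ref{eq:sde}) they are $\sigma^2\mu$ and $\gamma\mu$. A \emph{quasimartingale of class (DL)} is a special semimartingale such that, for each $t$, the variation of the drift on $[0,t]$ is integrable and the variables $X_\tau$, for stopping times $\tau\le t$, are uniformly integrable (see \cite[Lemma 3.4]{L}).

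We say that a measurable function $b(t,x)$ is \emph{one-sided Lipschitz} if for every $R$ there is an $L\ge0$ with
\begin{equation}\label{eq:osl}
|b(t,x)|\le L,\qquad b(t,y)-b(t,x)\le L(y-x)
\end{equation}
for $t\le R$ and $-R\le x\le y\le R$. Such a function need not be continuous.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be continuous strong Markov quasimartingales of class (DL), with the same marginal distributions and the same drift measure $\beta$. Suppose that
\begin{equation}\label{eq:beta}
\beta=\lambda\nu+b\mu,
\end{equation}
where $\nu$ is the quadratic variation measure of $X$, $\lambda\in L^2_{\rm loc}(\nu)$ and $b$ is one-sided Lipschitz. Then $X$ and $Y$ have the same law.
\end{theorem}

Lowther's theorem is the case $\lambda=b=0$, and our proof does not use it. The measures $\mu$ and $\nu$ may be singular, both with respect to Lebesgue measure and to each other. A more general version is given in Theorem \ref{thm:general}.

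One would like to omit condition (\ref{eq:beta}) altogether. This is impossible, and neither of the two terms can be enlarged within its usual scale of spaces.

\begin{theorem}\label{thm:counter}
There are compactly supported functions $\sigma(x),\gamma(x)$, belonging to $W^{1,p}(\R)$ for every $p<\infty$, for which (\ref{eq:sde}) has uncountably many bounded, stationary, strong Markov solutions with distinct laws and the same marginals. These solutions have the same measures $\nu$ and $\beta$. Furthermore,
\begin{itemize}
\item $\beta=\lambda\nu$, where $\lambda\in L^p_{\rm loc}(\nu)$ for every $p<2$;
\item $\beta=\gamma\mu$, where $\gamma$ is H\"older continuous of every order less than $1$.
\end{itemize}
\end{theorem}

The drifts allowed in Theorem \ref{thm:main} also give existence.

\begin{theorem}\label{thm:exist}
Let $(\mu_t)_{t\ge0}$ be a weakly continuous family of probability measures which solves
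\begin{equation}\label{eq:fp}
\partial_t\mu_t=\tfrac12\partial_x^2(\sigma^2\mu_t)-\partial_x(\gamma\mu_t)
\end{equation}
in the sense of distributions, with $\int_0^T\!\int(\sigma^2+|\gamma|)\,d\mu_t\,dt<\infty$ for all $T$. Suppose that $\gamma=\sigma^2\lambda+b$, where $\sigma\lambda\in L^2_{\rm loc}(\mu)$ and $b$ is one-sided Lipschitz. Then (\ref{eq:sde}) has a strong Markov weak solution with marginals $\mu_t$, and any two such solutions have the same law.
\end{theorem}

The superposition principle \cite{Figalli,Trevisan} provides a solution with these marginals, but says nothing about the Markov property. Strong Markov solutions have been constructed in all dimensions by Beznea, C\^impean and R\"ockner \cite{BCR}, for marginals with sufficiently regular densities and under a uniqueness hypothesis for the forward equation. Finite energy drifts go back to Carlen \cite{Carlen} and Cattiaux and L\'eonard \cite{CL}, who perturb a reference diffusion already known to be well posed. One-sided Lipschitz drifts appear in \cite{LLim}, where they are shown to preserve the strong Markov property under limits. In Section \ref{sec:ac} we prove uniqueness for almost-continuous processes with such drifts, which contains the uniqueness theorem of \cite{LFit}. We do not obtain a necessary and sufficient condition for uniqueness, and drifts given by local times are not covered.

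The idea of the proof is seen most easily for martingales. Smooth $\mu$ and $\nu$ in the space variable, giving densities $m$ and $n$, and solve the classical backward equation $\partial_tu+\frac12a\,\partial_x^2u=0$ with $a=n/m$. Whatever $a$ may be,
\begin{equation*}
\iint a\,(\partial_x^2u)^2\,dx\,dt\le\int(\partial_xu(T,x))^2\,dx.
\end{equation*}
This is dual to the estimate in Pierre's uniqueness theorem for the forward equation \cite[Theorem 6.1]{HPRY}. It reduces the failure of the smoothed $u(t,X_t)$ to be a martingale to a quantity which is bilinear in two independent copies $X,X'$. That quantity asks how well the past of $X$ can be told from the past of $X'$ at times when the copies are close. At nearly all such times they have recently met, and the strong Markov property allows their pasts to be exchanged. Exchanging paths at a meeting time is an old device \cite{KM}, applied to martingale diffusions in \cite{Hobson,LLim}. Here it is used to prove a commutator estimate. This estimate holds with path dependent weights, so it can be combined with stopping and with Girsanov's theorem, and that is how the drift is handled.

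\section{Continuous Semimartingales}
\label{sec:cts}

In this section we state the form of the backward equation which will be used, and deduce uniqueness from it. Only local integrability is required.

\begin{definition}
A continuous semimartingale $X=X_0+M+A$ is \emph{admissible} if, for all $R$ and $T$,
\begin{equation*}
\E{\int_0^T1_{\{|X_t|\le R\}}\left(d[X]_t+|dA_t|\right)}<\infty.
\end{equation*}
\end{definition}

Given $R$, fix a smooth function $\iota$ with $0\le\iota'\le1$ and $\iota(x)=x$ for $|x|\le R+2$, which is strictly increasing on some compact interval and constant on either side of it. If $X$ is admissible then, on bounded time intervals, $\iota(X)$ is the sum of a square integrable martingale and a process of integrable variation.

\begin{lemma}\label{lem:measures}
For an admissible process, $\beta$ is determined by the marginals and $\nu$. If $X$ is a continuous quasimartingale of class (DL), or a continuous local martingale which is bounded below, then it is admissible, and $\nu$ is determined by the marginals and $\beta$.
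\end{lemma}
\begin{proof}
Any smooth function with compact support in $(0,\infty)\times\R$ is equal to $\partial_x\theta$ for a bounded smooth $\theta$ vanishing for small and large $t$. It\^o's formula gives $\beta(\partial_x\theta)=-\mu(\partial_t\theta)-\frac12\nu(\partial_x^2\theta)$, proving the first statement.

For the second, let $\varphi$ be smooth and convex, vanishing for large $x$, with $\varphi''$ of compact support. In both cases $\varphi(X)$ is of class (DL). Applying It\^o's formula along a localizing sequence and passing to the limit,
\begin{equation}\label{eq:tanaka}
\tfrac12\nu(1_{[0,t]}\varphi'')=\mu_t(\varphi)-\mu_0(\varphi)-\beta(1_{[0,t]}\varphi')<\infty.
\end{equation}
Every nonnegative smooth function with compact support occurs as $\varphi''$.
\end{proof}

By induction over finitely many times and the monotone class theorem, Definition \ref{def:sm} extends to the whole future of a \cadlag\ process. That is, for each bounded measurable functional $\Phi$ there is a bounded measurable $f$ with
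\begin{equation}\label{eq:smpath}
\E{\Phi(\tau,X_{\tau+\cdot})\mid\F_\tau}=f(\tau,X_\tau)
\end{equation}
for all finite stopping times $\tau$. This allows the drift to be read off from the drift measure, by the time reversal argument used for \cite[Theorem 2.5]{L}.

\begin{lemma}\label{lem:drift}
Let $X$ be admissible and strong Markov, and suppose that $\beta=\lambda\nu+b\mu$ with $\lambda\in L^1_{\rm loc}(\nu)$ and $b$ locally bounded. Then
\begin{equation}\label{eq:drift}
dA_t=\lambda(t,X_t)\,d[X]_t+b(t,X_t)\,dt.
\end{equation}
\end{lemma}
\begin{proof}
Fix $R$ and set $B=\int\iota'(X)(dA-\lambda\,d[X]-b\,dt)$. This has integrable variation on bounded intervals, and we must show that it vanishes. Let $\G_s$ be the completed $\sigma$-algebra generated by $\{X_u:u\ge s\}$, and let $D$ be the drift of $\iota(X)$. Along partitions of $[s,t]$ with mesh tending to zero,
\begin{equation*}
\sum_j\E{\iota(X_{t_{j+1}})-\iota(X_{t_j})\mid\F_{t_j}}=\sum_j\E{D_{t_{j+1}}-D_{t_j}\mid\F_{t_j}}\to D_t-D_s
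\end{equation*}
in $L^1$. Indeed, for a bounded continuous increasing process the squared $L^2$ norm of the error is at most $\EE\sum(D_{t_{j+1}}-D_{t_j})^2$, and the general case follows by taking differences and truncating. By the Markov property, $D_t-D_s$ is $\G_s$-measurable. The process $B-D$ is an integral of functions of $(u,X_u)$ against $d[X]_u$ and $du$, so $B_t-B_s$ is also $\G_s$-measurable.

By (\ref{eq:smpath}), the optional projection on $[0,t]$ of a bounded $\G_t$-measurable variable $\Phi$ has the form $f(u,X_u)$. Therefore
\begin{equation*}
\E{\Phi(B_t-B_s)}=\E{\int_s^tf(u,X_u)\,dB_u}=(\beta-\lambda\nu-b\mu)(1_{(s,t]}f\iota')=0.
\end{equation*}
So $r\mapsto B_T-B_{T-r}$ is a martingale for the filtration $\G_{T-r}$. It is continuous with finite variation, hence zero.
\end{proof}

Only one consequence of the strong Markov property is needed from now on. Let $X'$ be an independent copy of $X$, defined on the product space with the augmented product filtration. A prime on any other random object denotes its counterpart for $X'$. Write $S_{s,u}$ for the event that $X\ge X'$ throughout $[s,u]$ or $X\le X'$ throughout $[s,u]$.

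\begin{definition}\label{def:exchange}
An admissible process has the \emph{exchange property} if
\begin{equation*}
\left|\E{(k-k')\int_s^t\psi(u,X_u,X'_u)\,d[X]_u}\right|\le2\,\E{\int_s^t1_{S_{s,u}}|\psi(u,X_u,X'_u)|\,d[X]_u}
\end{equation*}
for all $0<s<t$, all $\F_{s-}$-measurable $k$ with $|k|\le1$, and all bounded measurable $\psi(u,x,y)$ vanishing for large $|x|$.
\end{definition}

Admissible strong Markov processes have this property, by Lemma \ref{lem:swap} below. The next result is the main step, and is proved in Section \ref{sec:proof}. The function $f$ will be a limit of solutions to smoothed backward equations.

\begin{theorem}\label{thm:backward}
Let $X$ and $Y$ be admissible processes with the exchange property, having the same marginals and the same quadratic variation measure. Suppose that both have drift of the form (\ref{eq:drift}), for the same measurable $\lambda$ and one-sided Lipschitz $b$, and that for all $t$
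\begin{equation}\label{eq:energy}
\int_0^t\lambda(s,X_s)^2\,d[X]_s<\infty,\qquad\int_0^t\lambda(s,Y_s)^2\,d[Y]_s<\infty\qquad\text{a.s.}
\end{equation}
Then, for each $T>0$ and $g\in C_c^\infty(\R)$, there is a measurable $f$ such that, almost surely and for all $t\le T$,
\begin{equation*}
f(t,X_t)=\E{g(X_T)\mid\F_t},\qquad f(t,Y_t)=\E{g(Y_T)\mid\F_t}.
\end{equation*}
Here the martingales on the right are taken to be \cadlag.
\end{theorem}

\begin{theorem}\label{thm:general}
Let $X$ and $Y$ be admissible strong Markov processes with the same marginals and the same quadratic variation measure $\nu$. Suppose that the drift measure of $X$ is $\lambda\nu+b\mu$, with $b$ one-sided Lipschitz, and that (\ref{eq:energy}) holds. Then $X$ and $Y$ have the same law.
\end{theorem}
\begin{proof}
The drift measures agree by Lemma \ref{lem:measures}, so both drifts are given by (\ref{eq:drift}). By Theorem \ref{thm:backward}, the pairs $(X_t,X_T)$ and $(Y_t,Y_T)$ have the same law for all $t<T$. As both processes are Markov, all their finite dimensional distributions agree.
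\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:measures}, both processes are admissible with quadratic variation measure $\nu$. Their paths are locally bounded, so $\lambda\in L^2_{\rm loc}(\nu)$ implies (\ref{eq:energy}). Now apply Theorem \ref{thm:general}.
\end{proof}

The same argument, with $\lambda=b=0$, covers strict local martingales.

\begin{corollary}
Two continuous strong Markov local martingales which are bounded below, and have the same marginals, have the same law.
\end{corollary}

The lower bound cannot simply be dropped. If $X$ is the stationary solution of $dX=(1+X^2)\,dW$, then $X_t$ and $X_{2t}$ have the same marginals.

\section{Counterexamples}
\label{sec:counter}

The construction adds a Cantor function to the scale function of a diffusion while leaving its speed measure alone. This operation is familiar from the theory of Dirichlet forms \cite{LY}, and Criens and Urusov \cite{CU} showed that singular scale functions produce diffusion semimartingales without the representation property. We arrange that the operation changes neither the equation nor the marginals, and that the coefficients only just fail the hypotheses of Theorem \ref{thm:main}.

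\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\mathcal C\subset[0,1]$ be the middle thirds Cantor set. On each complementary interval $(y_0,y_1)$ in $[0,1]$ put
\begin{equation*}
\delta(y)=\frac{(y-y_0)(y_1-y)}{y_1-y_0},\qquad v(y)=e^{-1/\delta(y)},
\end{equation*}
and put $v=0$ on $\mathcal C$. Off $\mathcal C$ we have $\delta\le{\rm dist}(\cdot,\mathcal C)$, $|\delta'|\le1$ and $|\delta''|\le1/\delta$. Hence
\begin{equation}\label{eq:v}
|v'|\le\delta^{-2}v,\qquad|v''|\le4\delta^{-4}v.
\end{equation}
In particular $v$ is continuously differentiable, with $v=v'=0$ on $\mathcal C$. The function $q(y)=\int_0^yv$ is strictly increasing. Define
\begin{equation*}
\sigma(q(y))=v(y),\qquad\gamma(q(y))=\tfrac12v'(y),
\end{equation*}
and let $\sigma,\gamma$ vanish outside $[0,q(1)]$. These functions are continuous and vanish on the closed null set $q(\mathcal C)$. At other points $q(y)$ their derivatives are $v'/v$ and $v''/2v$. Since $dx=v\,dy$ and $\delta^{-4p}v$ is bounded, (\ref{eq:v}) shows that they lie in $W^{1,p}$ for every $p<\infty$. So they are H\"older continuous of every order less than $1$.

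Fix $r\ge0$. With $c$ the Cantor function, let $s(y)=y+rc(y)$. This maps $[0,1]$ onto $I=[0,1+r]$, and $O=s([0,1]\setminus\mathcal C)$ is a dense open subset of $I$ with Lebesgue measure $1$. The inverse of $s$ is $z\mapsto\int_0^z1_O$. As $v$ and $v'$ vanish on $\mathcal C$, the homeomorphism $Q=q\circ s^{-1}$ is twice continuously differentiable, with
\begin{equation*}
Q'=v\circ s^{-1}=\sigma\circ Q,\qquad Q''=v'\circ s^{-1}=2\gamma\circ Q.
\end{equation*}
Both derivatives vanish off $O$, and in particular at the ends of $I$.

Let $B$ be reflecting Brownian motion in $I$, started uniformly on $O$. Let $Z$ be its time change by the inverse of the continuous, strictly increasing clock $\int_0^t1_O(B_u)\,du$. Then $Z$ is a diffusion in natural scale whose speed measure is proportional to $1_O\,dz$, so it is stationary and strong Markov. The same is true of $X=Q(Z)$. Its marginal law is the image of Lebesgue measure on $[0,1]$ under $q$, which does not depend on $r$. In It\^o's formula for $Q(B)$ there are no boundary terms, and both integrands vanish off $O$. After the time change, this formula says that $X$ solves (\ref{eq:sde}). So $\nu=\sigma^2\mu$ and $\beta=\gamma\mu$ do not depend on $r$ either.

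During a trip from $0$ to $1+r$ and back, the expected occupation density of $B$ at $z$ is $2(1+r-z)+2z$. So the expected time for $X$ to go from $0$ to $q(1)$ and back is $2(1+r)$, and different values of $r$ give different laws.

Finally, $\beta=\lambda\nu$ with $\lambda=1_{\{\sigma>0\}}\gamma/\sigma^2$, and for $p<2$
\begin{equation*}
\int|\lambda|^p\sigma^2\,d\mu_t=\int_0^1\left|\frac{v'}{2v^2}\right|^pv^2\,dy\le\int_0^1\delta^{-2p}v^{2-p}\,dy<\infty.\qedhere
\end{equation*}
\end{proof}

Degeneracy of $\sigma$ is not the cause. Using the clock $\int Q'(B)^2\,du$ instead gives distinct stationary solutions of $dX=dW+\lambda(X)\,dt$ with a common marginal law, and $\EE|\lambda(X_t)|^p<\infty$ for all $p<2$.

The example also shows that the data used in \cite[Section 3]{L} do not determine a discontinuous martingale.

\begin{corollary}
There are bounded strong Markov martingales, each with a single jump, which have distinct laws but the same marginals and the same jump measure $\theta\mapsto\EE\sum_{\Delta X_t\ne0}\theta(t,X_{t-},X_t)$.
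\end{corollary}
\begin{proof}
Take $H>q(1)+\|\gamma\|_\infty$. Run one of the processes above until an independent exponential time of rate $1$. Then jump from the current position $x$ to one of the absorbing states $\pm H$, with probabilities chosen to give mean $x-\gamma(x)$. The compensator of the jump cancels the drift. The marginals and jump measure do not depend on $r$, while conditioning on no jump before time $t$ recovers the original process on $[0,t]$.
\end{proof}

\section{Exchanging Independent Copies}
\label{sec:exchange}

We first check that the exchange property follows from the strong Markov property.

\begin{lemma}\label{lem:swap}
Let $X$ be \cadlag\ and strong Markov, let $s<t$, and let $k$ be bounded and $\F_s$-measurable. Put $\zeta=\inf\{u\ge s:X_u=X'_u\}\wedge t$. Then
\begin{equation}\label{eq:swap}
\E{1_{\{\zeta<t\}}(k-k')\mid\zeta,X_{\zeta+\cdot},X'_{\zeta+\cdot}}=0.
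\end{equation}
If $X$ is also admissible, then it has the exchange property.
\end{lemma}
\begin{proof}
Let $\Phi_1,\Phi_2$ be bounded functionals, with corresponding functions $f_1,f_2$ in (\ref{eq:smpath}). When the second coordinate of the product space is held fixed, $\zeta\ge s$ is a stopping time for the first, and conversely. Applying (\ref{eq:smpath}) in each coordinate in turn,
\begin{multline*}
\E{1_{\{\zeta<t\}}(k-k')\Phi_1(\zeta,X_{\zeta+\cdot})\Phi_2(\zeta,X'_{\zeta+\cdot})}\\
=\E{1_{\{\zeta<t\}}(k-k')f_1(\zeta,X_\zeta)f_2(\zeta,X'_\zeta)}.
\end{multline*}
On $\{\zeta<t\}$ we have $X_\zeta=X'_\zeta$. So the last integrand changes sign when the coordinates are interchanged, and has mean zero. This proves (\ref{eq:swap}).

Now split the integral in Definition \ref{def:exchange} at $\zeta$. The part over $(\zeta,t]$ is almost surely a function of $\zeta,X_{\zeta+\cdot},X'_{\zeta+\cdot}$, and contributes nothing. For $u\le\zeta$ the event $S_{s,u}$ holds, by continuity.
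\end{proof}

For the rest of this section and the next, $X$ is as in Theorem \ref{thm:backward}. Fix $R$ and $T$, a stopping time $\tau\le T$ and a continuous adapted process $G$ with $|G|\le2$. Let $\K$ be the set of \emph{weights}
\begin{equation}\label{eq:K}
K_t=k\,1_{\{\alpha<t\le\tau\}}G_t,
\end{equation}
where $\alpha\le T$ is a stopping time and $k$ is $\F_\alpha$-measurable with $|k|\le1$. The next lemma says that the weights of the two copies cannot be distinguished when the copies are close.

\begin{lemma}\label{lem:close}
As $\eps\to0$,
\begin{equation*}
\sup_{K,\psi}\left|\E{\int_0^T(K_t-K'_t)\psi(t,X_t,X'_t)\,d[X]_t}\right|\to0,
\end{equation*}
the supremum being over $K\in\K$ and measurable $\psi$ with
\begin{equation*}
|\psi(t,x,y)|\le\eps^{-1}1_{\{|x|\le R,\ |x-y|\le2\eps\}}.
\end{equation*}
\end{lemma}
\begin{proof}
On $[0,T]$, the bounded process $Z=\iota(X)-\iota(X')$ is the sum of a square integrable martingale and a drift whose variation process $V$ is integrable. We claim that $dV$ does not charge $\{Z=0\}$. On this set, either $\iota'$ and $\iota''$ vanish at both $X$ and $X'$, or else $X=X'$. The occupation formula for $X-X'$ shows that $d[X]+d[X']$ does not charge $\{X=X'\}$, and there the two terms involving $b$ in (\ref{eq:drift}) cancel. So the claim holds, and
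\begin{equation*}
\eta_\eps=\eps+\E{\int_0^T1_{\{|Z_t|\le2\eps\}}\,dV_t}\to0.
\end{equation*}

Take $\eps\le1$. Let $\varphi(0)=0$ and let $\varphi'(z)$ be $z/2\eps$ truncated to $[-1,1]$, so that $|z|-\eps\le\varphi(z)\le|z|$. It\^o's formula gives
\begin{equation}\label{eq:ell}
\ell_t:=\frac1{4\eps}\int_0^t1_{\{|Z|\le2\eps\}}\,d[Z]=\varphi(Z_t)-\varphi(Z_0)-\int_0^t\varphi'(Z)\,dZ.
\end{equation}
Where $\psi(t,X_t,X'_t)\ne0$ we have $Z=X-X'$ and $d[Z]=d[X]+d[X']$. So $|\psi|\,d[X]\le4\,d\ell$. Writing $\omega_h$ for the modulus of continuity on $[0,T]$, we have three bounds on $\ell$.
\begin{itemize}
\item[(a)] The variables $\ell_T$ are uniformly integrable over $\eps$. Indeed, the martingale term in (\ref{eq:ell}) is bounded in $L^2$, and the rest is bounded by $|Z_T-Z_0|+V_T$.
\item[(b)] For each stopping time $\varsigma\le T$, (\ref{eq:ell}) gives
\[\E{\ell_{(\varsigma+h)\wedge T}-\ell_\varsigma}\le\E{\omega_h(Z)+\omega_h(V)}.\]
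\item[(c)] For each $s\le T$, $\EE\int_s^T1_{S_{s,u}}\,d\ell_u\le2\eta_\eps$.
\end{itemize}
To prove (c), let $\varsigma=\inf\{u\ge s:X_u<X'_u\}\wedge T$. Either $\varsigma=s$ or $Z\ge0$ on $[s,\varsigma]$, and
\begin{equation*}
\ell_\varsigma-\ell_s=\left(\varphi(Z_\varsigma)-Z_\varsigma\right)-\left(\varphi(Z_s)-Z_s\right)+\int_s^\varsigma(1-\varphi'(Z))\,dZ.
\end{equation*}
The expectation of this is at most $\eta_\eps$. The same holds with the two copies interchanged, and $S_{s,u}$ implies that $u$ is no greater than one of the two stopping times.

Now let $h=T/N$, and set $\bar K_t=K_{jh}$ for $jh<t\le(j+1)h$. As $K$ is adapted and left-continuous, $K_{jh}$ is $\F_{jh-}$-measurable, and $K_0=0$. Applying the exchange property on each interval, together with (c),
\begin{equation*}
\left|\E{\int_0^T(\bar K-\bar K')\psi\,d[X]}\right|\le32N\eta_\eps.
\end{equation*}
On the other hand,
\begin{equation*}
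|K-\bar K|\le\omega_h(G)+2\cdot1_{(\alpha,\alpha+h]}+2\cdot1_{(\tau,\tau+h]},
\end{equation*}
and similarly for $K'$. By (a) and (b), $\EE\int_0^T(|K-\bar K|+|K'-\bar K'|)\,d\ell$ tends to zero as $N\to\infty$, uniformly in $\eps$ and $K$. Let $\eps\to0$ and then $N\to\infty$.
\end{proof}

\section{The Smoothed Backward Equation}
\label{sec:smooth}

We need bounds for the backward equation which are independent of its diffusion coefficient.

\begin{lemma}\label{lem:pde}
Let $g\in C_c^\infty(\R)$ and $\tilde\lambda\in C_c^\infty(\R^2)$. Let $a,\tilde b$ be measurable on $[0,T]\times\R$, smooth in $x$, and bounded together with each of their $x$-derivatives. Suppose that $\inf a>0$, $|\tilde b|\le L_0$ and $\partial_x\tilde b\le\kappa(t)$, where $\kappa\ge0$ is bounded. Then the solution of
\begin{equation}\label{eq:pde}
\partial_tu+\tfrac12aw+\tilde b\,\partial_xu=0,\qquad w=\partial_x^2u+2\tilde\lambda\,\partial_xu,\qquad u(T,\cdot)=g
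\end{equation}
satisfies $|u|\le\|g\|_\infty$ and
\begin{equation*}
|\partial_xu|\le C,\qquad\int_0^T\!\!\int aw^2\,dx\,dt\le C,
\end{equation*}
where $C$ depends only on $g,\tilde\lambda,T,L_0$ and $\int_0^T\kappa$. If $\tilde\lambda=0$ then $|\partial_xu|\le\|g'\|_\infty\exp\int_0^T\kappa$.
\end{lemma}
\begin{proof}
The equation is uniformly parabolic with coefficients smooth in $x$. By standard linear theory it has a solution which is Lipschitz from $[0,T]$ into every Sobolev space $H^j(\R)$, the equation holding for almost every $t$. The bound on $u$ is the maximum principle.

Put $\Lambda(t,x)=\int_{-\infty}^x\tilde\lambda(t,y)\,dy$ and $z=e^{2\Lambda}\partial_xu$, so that $w=e^{-2\Lambda}\partial_xz$. Both $\Lambda$ and $\partial_t\Lambda$ are bounded. For even $p\ge2$ let $I_p(t)=\int z^pe^{-2\Lambda}\,dx$. Integrating by parts,
\begin{align*}
I_p'&=-p(p-1)\int z^{p-2}\,\partial_xz\,\partial_tu\,dx+2(p-1)\int\partial_t\Lambda\,z^pe^{-2\Lambda}\,dx\\
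&=\frac{p(p-1)}2\int az^{p-2}w^2e^{2\Lambda}\,dx-(p-1)\int\left(\partial_x\tilde b-2\tilde\lambda\tilde b-2\partial_t\Lambda\right)z^pe^{-2\Lambda}\,dx.
\end{align*}
The bracket is at most $\kappa+C_0$, where $C_0=2L_0\|\tilde\lambda\|_\infty+2\|\partial_t\Lambda\|_\infty$. Hence
\begin{equation*}
I_p(t)\le I_p(T)\exp\left((p-1)\int_0^T(\kappa+C_0)\,ds\right).
\end{equation*}
Taking $p$th roots and letting $p\to\infty$ bounds $z$, and so $\partial_xu$. Integrating the formula for $I_2'$ over $[0,T]$ bounds $\iint aw^2$.
\end{proof}

We now choose $a$. Suppose that the restriction of $\nu$ to $[0,T]\times[-R,R]$ has the form
\begin{equation}\label{eq:clock}
\nu_t(dx)\,dt,\qquad\nu_t([-R,R])\le1.
\end{equation}
This will be arranged by a change of time. Let $\rho\le1$ be a smooth, even probability density supported in $[-1,1]$, and let $\rho_\eps(x)=\rho(x/\eps)/\eps$. With convolutions taken in the space variable, define
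\begin{equation}\label{eq:a}
m=\rho_\eps*\mu_t,\qquad n=\rho_\eps*\nu_t,\qquad a=\frac n{m+\eps^2}+\eps^2.
\end{equation}
Then $a$ is as in Lemma \ref{lem:pde}, and depends on $X$ only through its marginals and $\nu$.

For $K\in\K$, the signed measure $\theta\mapsto\EE\int K_t1_{\{|X_t|\le R\}}\theta(t,X_t)\,d[X]_t$ has a density $\phi^K$ with respect to $\nu$, bounded by $2$. Set
\begin{equation*}
m^K(t,z)=\E{K_t\rho_\eps(z-X_t)},\qquad n^K=\rho_\eps*(\phi^K\nu_t),
\end{equation*}
so that $|m^K|\le2m$ and $|n^K|\le2n$. The commutator estimate is as follows.

\begin{lemma}\label{lem:comm}
As $\eps\to0$,
\begin{equation*}
\sup_{K\in\K}\int_0^T\!\!\int\frac{(n^K-am^K)^2}a\,dz\,dt\to0.
\end{equation*}
\end{lemma}
\begin{proof}
Let $\Delta=n^Km-nm^K$, so that $|\Delta|\le4nm$ and
\begin{equation*}
n^K-am^K=\frac\Delta{m+\eps^2}+\frac{\eps^2n^K}{m+\eps^2}-\eps^2m^K.
\end{equation*}
For the first two terms use $a\ge n/(m+\eps^2)$. For the third use $a\ge\eps^2$ and $m\le1/\eps$. This gives
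\begin{equation*}
(n^K-am^K)^2/a\le12\left(|\Delta|+\eps^2n+\eps m\right).
\end{equation*}
The integrals of $m$ and $n$ are at most $T$. By independence of the two copies,
\begin{equation*}
\int_0^T\!\!\int|\Delta|\,dz\,dt=\E{\int_0^T(K_t-K'_t)\psi(t,X_t,X'_t)\,d[X]_t},
\end{equation*}
where
\begin{equation*}
\psi(t,x,y)=1_{\{|x|\le R\}}\int{\rm sgn}\,\Delta(t,z)\,\rho_\eps(z-x)\rho_\eps(z-y)\,dz.
\end{equation*}
This $\psi$ satisfies the bound in Lemma \ref{lem:close}.
\end{proof}

\section{Proof of Theorem \ref{thm:backward}}
\label{sec:proof}

Assume that $|g|\le1$, and write $N_t=\E{g(X_T)\mid\F_t}$. Given $\eta\in(0,1)$, we shall find a continuous function $U$ such that
\begin{equation}\label{eq:goal}
\EE\left|N_\alpha-U(\alpha,X_\alpha)\right|\le14\eta
\end{equation}
for all stopping times $\alpha\le T$, and such that the same holds for $Y$. This is enough. Taking $\alpha$ to be the first time at which $|N_t-U(t,X_t)|$ exceeds $\sqrt\eta$, or $T$ if there is none, gives
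\begin{equation*}
\PP\Big(\sup_{t\le T}|N_t-U(t,X_t)|>\sqrt\eta\Big)\le14\sqrt\eta.
\end{equation*}
By the Borel--Cantelli lemma, we can then take $f$ to be the upper limit of the functions $U$ corresponding to $\eta=4^{-j}$. All the choices below are made for $X$ and $Y$ simultaneously, though only written for $X$.

\medskip\noindent\emph{The change of time.}
Choose $R\ge T$ with $\PP(\sup_{t\le T}|X_t|\ge R)<\eta$, and let $L$ be as in (\ref{eq:osl}). The function $t\mapsto t+\nu([0,t]\times[-R,R])$ is a homeomorphism of $\R_+$, whose inverse is Lipschitz with derivative $\chi\in[0,1]$. We use it as the new time, keeping the same letters for the transformed processes, functions and horizon. Admissibility, the exchange property and (\ref{eq:energy}) are preserved. Now (\ref{eq:clock}) holds, and the drift is $\lambda\,d[X]+\chi b\,dt$.

\medskip\noindent\emph{Approximating $\lambda$.}
By (\ref{eq:energy}), the variable $\xi=(1+\int_0^T(1+\lambda^2)\,d[X])^{-1}$ is positive. The measure $\theta\mapsto\E{\xi\int_0^T\theta(t,X_t)\,d[X]_t}$ is finite and $\lambda$ is square integrable with respect to it. Adding the corresponding measure for $Y$, and using the density of $C_c^\infty(\R^2)$ in $L^2$ of the sum, we find smooth $\tilde\lambda$ for which $\int_0^T(\tilde\lambda-\lambda)^2\,d[X]$ is arbitrarily small in probability. So $\tilde\lambda$ can be chosen such that the stochastic exponential $G$ of $\int(\tilde\lambda-\lambda)\,dM$ satisfies $\PP(\sup_{t\le T}|G_t-1|\ge\eta)<\eta$. Put
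\begin{equation*}
\tau=\inf\{t:|X_t|\ge R\text{ or }|G_t-1|\ge\eta\}\wedge T,
\end{equation*}
and stop $G$ at $\tau$. Then $\PP(\tau<T)\le2\eta$, and $G$ is a martingale with $|G-1|\le\eta$. Under $\QQ=G_T\cdot\PP$, Girsanov's theorem shows that the drift of $X$ up to time $\tau$ is $\tilde\lambda\,d[X]+\chi b\,dt$.

\medskip\noindent\emph{Approximating $b$.}
On $[-R,R]$ the function $b(t,x)-Lx$ is nonincreasing in $x$ and bounded by $L(1+R)$. Consider the smooth nonincreasing functions on $\R$ which have this bound and a compactly supported derivative. Let $f_1,f_2,\ldots$ be a sequence of them which is uniformly dense on $[-R,R]$. A bounded monotone function is a uniform limit of monotone step functions, and the indicator of an open or closed half-line is a pointwise limit of smooth monotone functions. So, for each $t$, the $f_i$ approximate $b(t,x)-Lx$ arbitrarily well in $L^1(\mu_t|_{[-R,R]})$. Let $i(t)$ be the first index achieving a given accuracy, replaced by $1$ if it exceeds a given large integer, and set
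\begin{equation*}
\tilde b(t,x)=\chi(t)\left(f_{i(t)}(x)+L\iota(x)\right).
\end{equation*}
This satisfies the conditions of Lemma \ref{lem:pde} with $\kappa=L\chi$, and with $L_0$ depending only on $L$ and $R$. The constant $C$ of that lemma is therefore independent of the accuracy, and we can arrange that
\begin{equation}\label{eq:bapprox}
C\int_0^T\!\!\int_{[-R,R]}|\chi b-\tilde b|\,d\mu_t\,dt\le\eta.
\end{equation}

\medskip\noindent\emph{The estimate.}
Let $u$ solve (\ref{eq:pde}) with $a$ given by (\ref{eq:a}), and put $U=\rho_\eps*u$. By It\^o's formula, $U(t,X_t)$ stopped at $\tau$ is the sum of a $\QQ$-martingale and a process $D$ with
\begin{align*}
dD={}&\tfrac12(\rho_\eps*w)\,d[X]-\tfrac12\left(\rho_\eps*(aw)\right)dt\\
&+\left(\tilde\lambda\,\partial_xU-\rho_\eps*(\tilde\lambda\,\partial_xu)\right)d[X]+\left(\tilde b\,\partial_xU-\rho_\eps*(\tilde b\,\partial_xu)\right)dt\\
&+(\chi b-\tilde b)\,\partial_xU\,dt
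\end{align*}
on $(0,\tau]$, all functions being evaluated at $(t,X_t)$. The martingale is a true one, since $\EE[X]_\tau\le T$ by (\ref{eq:clock}). For $\alpha$, $k$ and $K$ as in (\ref{eq:K}), it follows that
\begin{equation}\label{eq:Q}
\EE_\QQ\left[k1_{\{\alpha<\tau\}}\left(U(\tau,X_\tau)-U(\alpha,X_\alpha)\right)\right]=\E{\int_0^TK_t\,dD_t}.
\end{equation}
The first line of $dD$ contributes $\frac12\iint w(n^K-am^K)\,dz\,dt$. By the Cauchy--Schwarz inequality and Lemmas \ref{lem:pde} and \ref{lem:comm}, this tends to zero with $\eps$, uniformly in $K$. The two brackets in the second line are bounded by $\eps C\|\partial_x\tilde\lambda\|_\infty$ and $\eps C\|\partial_x\tilde b\|_\infty$. The third line contributes at most $2\eta$, by (\ref{eq:bapprox}). So we can fix $\eps$ such that (\ref{eq:Q}) is at most $3\eta$ in absolute value for all $\alpha$ and $k$, and also $|U(T,\cdot)-g|\le\eta$.

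As $|U|\le1$, replacing $\QQ$ by $\PP$ changes the left hand side of (\ref{eq:Q}) by at most $2\eta$. Its integrand differs from $k(g(X_T)-U(\alpha,X_\alpha))$ by at most $\eta$ on $\{\tau=T\}$, and by at most $4$ on $\{\tau<T\}$. Hence
\begin{equation*}
\left|\E{k\left(N_\alpha-U(\alpha,X_\alpha)\right)}\right|\le3\eta+2\eta+\eta+8\eta.
\end{equation*}
Choosing $k$ to be the sign of $N_\alpha-U(\alpha,X_\alpha)$, and returning to the original time, gives (\ref{eq:goal}).\qed

\section{Proof of Theorem \ref{thm:exist}}

Any solution of (\ref{eq:sde}) with marginals $\mu_t$ is admissible, with $\nu=\sigma^2\mu$ and $\beta=\lambda\nu+b\mu$, and it satisfies (\ref{eq:energy}). So uniqueness follows from Theorem \ref{thm:general}. For existence we use the smoothing argument of \cite{Figalli,Trevisan}, and check that the exchange property survives in the limit. A similar use of coupling inequalities is made in \cite{LLim}.

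We need the superposition principle \cite[Theorem 2.5]{Trevisan}. It states that a weakly continuous probability solution of (\ref{eq:fp}) on $[0,T]$, with $\sigma^2+|\gamma|$ integrable, is the family of marginals of some solution to the martingale problem for (\ref{eq:sde}).

Let $\pi_\eps(x)$ be the probability density proportional to $\exp(-\sqrt{1+x^2/\eps^2})$, so that $|\pi_\eps'|\le\pi_\eps/\eps$. Define
\begin{equation*}
\mu^\eps_t=\pi_\eps*\mu_t,\qquad\sigma_\eps^2=\frac{\pi_\eps*(\sigma^2\mu_t)}{\mu_t^\eps},\qquad\gamma_\eps=\frac{\pi_\eps*(\gamma\mu_t)}{\mu_t^\eps}.
\end{equation*}
Then $\mu^\eps$ solves (\ref{eq:fp}) with these coefficients, and
\begin{equation*}
|\partial_x\sigma_\eps|\le\sigma_\eps/\eps,\qquad|\partial_x\gamma_\eps|\le2\,\pi_\eps*(|\gamma|\mu_t)/(\eps\mu^\eps_t).
\end{equation*}
The density $\mu^\eps_t(x)$ is positive and jointly continuous. So, on compact sets, $\sigma_\eps$ and $\gamma_\eps$ are bounded and Lipschitz in $x$, with constants in $L^2(dt)$ and $L^1(dt)$ respectively. The corresponding equation therefore has pathwise unique solutions, which are strong Markov. By the superposition principle, the solution $X^\eps$ with initial law $\mu_0^\eps$ does not explode and has marginals $\mu^\eps_t$.

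If $\xi_t$ has law $\mu_t$ and $\xi$ is independent of it with density $\pi_1$, then $\sigma_\eps^2(t,\xi_t+\eps\xi)$ is the conditional expectation of $\sigma^2(t,\xi_t)$ given $\xi_t+\eps\xi$. The same holds for $\gamma_\eps$. This has two consequences. First, $\sigma^2_\eps(t,X^\eps_t)$ and $\gamma_\eps(t,X^\eps_t)$ are uniformly integrable on $[0,T]\times\Omega$. So the drifts and quadratic variations of the $X^\eps$ are tight in the space of continuous paths, and hence so are the $X^\eps$. Let $X$ be a limit in law along a sequence $\eps\to0$. It has marginals $\mu_t$. Second, for continuous $\theta$ with compact support,
\begin{equation*}
\limsup_{\eps\to0}\E{\int_0^T|\sigma_\eps^2-\theta|(t,X^\eps_t)\,dt}\le\int_0^T\!\!\int|\sigma^2-\theta|\,d\mu_t\,dt,
\end{equation*}
and likewise for $\gamma$. The right hand side can be made arbitrarily small, so the martingale problem passes to the limit. Thus $X$ solves the martingale problem for (\ref{eq:sde}), and we give it its augmented natural filtration.

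Let $s<u$, let $k$ be a continuous function of the path on $[0,s]$ with $|k|\le1$, and let $\Phi$ be bounded and continuous on $\R^2$. By (\ref{eq:swap}) with $t=u$, each $X^\eps$ satisfies
\begin{equation*}
\left|\E{(k-k')\Phi(X_u,X'_u)}\right|\le2\,\E{1_{S_{s,u}}|\Phi(X_u,X'_u)|}.
\end{equation*}
The set $S_{s,u}$ is closed in the space of pairs of paths, so the inequality holds for the limit $X$. By approximation in $L^1$, it extends to all $\F_{s-}$-measurable $|k|\le1$ and all $\Phi$ which make $\Phi(X_u,X'_u)$ integrable. Taking $\Phi(x,y)=\psi(u,x,y)\sigma(u,x)^2$ and integrating over $u$ shows that $X$ has the exchange property.

Theorem \ref{thm:backward} now applies with $Y=X$. Fix $g\in C_c^\infty(\R)$ and let $f_T$ be the function it provides for the horizon $T$. For $t>0$ put $T_j(s)=2^{-j}\lceil2^j(s+t)\rceil$. For every finite stopping time $\tau$,
\begin{equation*}
\E{g(X_{\tau+t})\mid\F_\tau}=\lim_j\E{g(X_{T_j(\tau)})\mid\F_\tau}=\lim_jf_{T_j(\tau)}(\tau,X_\tau).
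\end{equation*}
So Definition \ref{def:sm} is satisfied with $f(s,x)=\limsup_jf_{T_j(s)}(s,x)$, and the monotone class theorem extends this to bounded measurable $g$. Finally, a driving Brownian motion is obtained by adjoining an independent one. This does not alter the martingales $\E{g(X_T)\mid\F_t}$, so it preserves the strong Markov property.\qed

\section{Almost-Continuous Processes}
\label{sec:ac}

Following \cite{LFit,LLim}, a \cadlag\ process is \emph{almost-continuous} if it is continuous in probability and, for $s<t$,
\begin{equation*}
\PP\left(X_s<X'_s,\ X_t>X'_t,\ X_u\ne X'_u\text{ for all }u\in(s,t)\right)=0.
\end{equation*}
For these processes the jumps do not have to be prescribed. The case $b=0$ of the next result is the uniqueness statement of \cite[Theorem 1.3]{LFit}.

\begin{theorem}
Let $b$ be measurable and locally bounded, with $b(t,y)-b(t,x)\le L(y-x)$ for a constant $L\ge0$ and all $t$ and $x\le y$. Let $X$ and $Y$ be almost-continuous strong Markov quasimartingales of class (DL), with drifts $\int b(t,X_t)\,dt$ and $\int b(t,Y_t)\,dt$. If they have the same marginals then they have the same law.
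\end{theorem}
\begin{proof}
Define a random measure on $(0,\infty)\times\R$ by
\begin{equation*}
\Gamma(dt,dy)=\delta_{X_t}(dy)\,d[X]^c_t+\sum_{s>0}\delta_s(dt)\,2|X_s-y|1_{\{y\text{ lies between }X_{s-}\text{ and }X_s\}}\,dy.
\end{equation*}
By Taylor's formula, the second order and jump terms in It\^o's formula for $U(t,X_t)$ add up to $\frac12\int\partial_x^2U\,d\Gamma$. So (\ref{eq:tanaka}) holds with $\nu=\EE\Gamma$ and $\beta=b\mu$. Thus $\nu$ is locally finite and is the same for $X$ and $Y$. By continuity in probability, it does not charge any fixed time.

It suffices to make the left hand side of (\ref{eq:goal}) arbitrarily small for a fixed deterministic $\alpha$, with the same $U$ for both processes, since this identifies their two dimensional distributions. We follow Sections \ref{sec:exchange} to \ref{sec:proof} with $\tilde\lambda=0$, $G=1$ and $\tau=\inf\{t:|X_t|\ge R\}\wedge T$. Each integral of a function of $X_t$ against $d[X]_t$ is replaced by the integral of the same function of $y$ against $\Gamma(dt,dy)$. Continuity of paths was used in two places.

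The first is Lemma \ref{lem:close}, which is now needed only for the fixed $\alpha$. Take $Z=X-X'$ and $V=\int|b(t,X_t)-b(t,X'_t)|\,dt$. This $V$ is integrable and does not charge $\{Z=0\}$, so $\eta_\eps\to0$. Let $\ell_t=(4\eps)^{-1}\Gamma^Z((0,t]\times[-2\eps,2\eps])$, where $\Gamma^Z$ is defined from $Z$ as $\Gamma$ is from $X$. The two copies have no common jumps and $[X,X']=0$, so
\begin{equation*}
\int_y|\psi(t,y,X'_t)|\,\Gamma(dt,dy)\le4\,d\ell_t.
\end{equation*}
The second equality in (\ref{eq:ell}) holds with integrand $\varphi'(Z_-)$, and the class (DL) property allows us to take expectations in it at stopping times. Bound (a) is not needed, because $G=1$. In place of (b) we have
\begin{equation*}
\E{\ell_{(\varsigma+h)\wedge T}-\ell_\varsigma}\le\E{|Z_{(\varsigma+h)\wedge T}-Z_\varsigma|+\omega_h(V)}.
\end{equation*}
For each of $\varsigma=\alpha,\tau,\tau'$, the right hand side tends to zero with $h$, by right-continuity and uniform integrability. In place of (c) and the exchange property, let $\zeta$ be the time in Lemma \ref{lem:swap} for an interval $[s,t]$ of the partition. By (\ref{eq:swap}), the part of the integral over $(\zeta,t]$ contributes nothing. By almost-continuity, $Z$ does not take the sign opposite to that of $Z_s$ on $[s,\zeta]$. So the computation for (c) gives $\E{\ell_\zeta-\ell_s}\le\eta_\eps$. The proof of Lemma \ref{lem:close} then concludes as before, and Lemma \ref{lem:comm} follows from it unchanged.

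The second place is (\ref{eq:Q}), where the jump at $\tau$ can give $\Gamma$ some mass in $\{|y|>R\}$. If $X_\tau>R$, this adds the term
\begin{equation*}
U(\tau,X_\tau)-U(\tau,R)-\partial_xU(\tau,R)(X_\tau-R)
\end{equation*}
to $D$, and symmetrically if $X_\tau<-R$. We can use the global constant $L$ in the definition of $\tilde b$, the bound on the $f_i$ being allowed to depend on $R$. Then $\int\kappa=LT$, with $T$ the original horizon, and Lemma \ref{lem:pde} gives $|\partial_xU|\le e^{LT}\|g'\|_\infty$ for every $R$. The extra error is therefore at most $2e^{LT}\|g'\|_\infty\E{(|X_\tau|-R)_+}$. As $X$ is of class (DL), this is less than $\eta$ if $R$ is chosen large enough at the start. So (\ref{eq:goal}) holds with $15\eta$ in place of $14\eta$.
\end{proof}

\end{document}
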